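\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\edim}{\operatorname{e-dim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\sm}{\setminus}
\newcommand{\R}{\mathbb R}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{The Pasynkov--Toru\'nczyk theorem over arbitrary compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve Pasynkov's problem on the geometry of $n$-dimensional maps. For $n\geq 2$ the Pasynkov--Toru\'nczyk theorem holds for all maps of compacta. For $n=1$ it holds over a compactum $Y$ if and only if $Y$ is a $C$-space; in particular it fails over the Hilbert cube. We obtain the same dichotomy for the extensional version of the theorem due to Levin and Lewis.
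\bigskip
\\
{\bf Math. Subj. Class.:} 54F45, 55M10.
\end{abstract}

\section{Introduction}

Spaces other than CW-complexes are separable and metrizable, CW-complexes are non-empty, and $I=[0,1]$. The dimension $\dim f$ of a map $f$ is the supremum of the dimensions of its fibers. A map is {\em light} if $\dim f\leq 0$, and {\em monotone} if it is onto and has connected fibers. A property holds for {\em almost every} map if the exceptions form a set of first category in the uniform topology.

Our starting point is the following refinement of the Hurewicz formula $\dim X\leq \dim Y+\dim f$.

\begin{theorem}[Pasynkov \cite{p1,p2}, Toru\'nczyk \cite{t}]
\label{pt}
For a map $f:X\lo Y$ of finite dimensional compacta and $n\geq 1$, these four conditions are equivalent:

(a) $\dim f\leq n$;

(b) $f$ is light on the complement of some $\sigma$-compact set $A\subset X$ with $\dim A\leq n-1$;

(c) $(f,g):X\lo Y\times I^n$ is light for almost every $g:X\lo I^n$;

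(c$'$) $(f,g)$ is light for at least one $g:X\lo I^n$.
\end{theorem}

Levin and Lewis carried this result over to Extension Theory. For a CW-complex $K$ one writes $\edim X\leq K$ if all maps from closed subsets of $X$ to $K$ extend over $X$, and $\edim f\leq K$ if this holds for each fiber of $f$. We denote by $K*L$ the join and by $\Sigma K=S^0*K$ the suspension.

\begin{theorem}[Levin--Lewis {\cite[Theorem 1.8]{ll}}]
\label{ll}
For a map $f:X\lo Y$ of compacta and a CW-complex $K$, consider the conditions:

(1) $\edim f\leq \Sigma K$;

(2) $f$ is light on the complement of some $\sigma$-compact set $A\subset X$ with $\edim A\leq K$;

(3) $\edim (f,g)\leq K$ for almost every $g:X\lo I$;

(3$'$) $\edim (f,g)\leq K$ for at least one $g:X\lo I$.

\noindent
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) and (3)$\Rightarrow$(3$'$)$\Rightarrow$(1) always hold. The implication (1)$\Rightarrow$(3) holds when $K$ is countable and $\dim Y<\infty$.
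\end{theorem}

Pasynkov \cite{p1} asked whether (a) implies (c$'$) for arbitrary compacta, and Levin and Lewis \cite[Remark 4]{ll} left open whether $\dim Y<\infty$ is needed in either theorem. Two kinds of partial answers are known. The first weakens the conclusion. For every $n$-dimensional map of compacta, Sternfeld \cite{st} found $g:X\lo I^n$ with $\dim(f,g)\leq 1$, and Levin \cite{l1} found $g:X\lo I^{n+1}$ with $(f,g)$ light.

The second weakens the restriction on $Y$. Recall that $Y$ is a {\em $C$-space} if for every sequence $\mathcal U_1,\mathcal U_2,\dots$ of open covers of $Y$ there are families $\mathcal V_j$ of pairwise disjoint open sets such that $\mathcal V_j$ refines $\mathcal U_j$ and $\bigcup_j\mathcal V_j$ covers $Y$. Countable dimensional spaces are $C$-spaces and the Hilbert cube is not \cite{en}. Tuncali and Valov \cite{tv} proved Theorem \ref{pt} whenever $Y$ is a $C$-space, and Turygin \cite{tu} independently treated maps between $C$-compacta. To our knowledge the general problem has remained open for every $n\geq 1$.

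We prove the following two theorems.

\begin{theorem}
\label{t1}
Let $K$ be a connected countable CW-complex. Then (1), (2), (3) and (3$'$) are equivalent for every map $f:X\lo Y$ of compacta.
\end{theorem}

\begin{theorem}
\label{t2}
Let $Y$ be a compactum which is not a $C$-space. Then there are a compactum $X$ and a monotone map $f:X\lo Y$ with $\dim f=1$ such that $(f,g)$ is not light for any map $g:X\lo I$.
\end{theorem}

Together with the theorem of Tuncali and Valov they answer both questions for every base.

\begin{theorem}
\label{t3}
Let $Y$ be a compactum.

(i) Let $n\geq 1$. Conditions (a), (b), (c), (c$'$) are equivalent for all maps of compacta $f:X\lo Y$ if and only if $n\geq 2$ or $Y$ is a $C$-space.

(ii) Let $K$ be a countable CW-complex. Conditions (1), (2), (3), (3$'$) are equivalent for all maps of compacta $f:X\lo Y$ if and only if $K$ is connected or $Y$ is a $C$-space.
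\end{theorem}

The proof of Theorem \ref{t1} starts, as in \cite{ll}, by pulling $f$ back over a Cantor set. It then aims, as in Toru\'nczyk's argument (see \cite{t,tu}), at making certain small sets pairwise disjoint. In those papers the restriction on $Y$ is what controls the overlaps. Here we use the connectedness of $K$ instead: the sets can be taken with $1$-dimensional fibers, and a partial map to $K$ extends over every $1$-dimensional set.

The map in Theorem \ref{t2} is an inverse limit of fiberwise joins of graphs. Joins of skeleta were used by Gromov \cite{gr} and by Balitskiy and Berdnikov \cite{bb} in examples concerning Urysohn width. The obstruction in our example comes from commuting elements of free groups.

In Section 2 we deduce Theorem \ref{t3} and other consequences of Theorems \ref{t1} and \ref{t2}. Section 3 contains two facts on monotone maps and graphs. Theorems \ref{t1} and \ref{t2} are proved in Section 4, and Section 5 collects comments and open questions.

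\section{Applications}

The relation $\edim\leq K$ passes to subspaces and to countable unions of closed subsets (see \cite{dd,dy}). If $K$ is connected, then $\dim X\leq 1$ implies $\edim X\leq K$. Besides these standard facts we rely on the results quoted below.

\begin{proposition}[\cite{l2}, see {\cite[Proposition 2.9]{ll}}]
\label{comp}
A compactum has $\edim\leq K$ provided all its components do.
\end{proposition}

\begin{theorem}[\cite{du}]
\label{du}
If a compactum $X$ has a light map to a compactum of $\edim\leq K$, then $\edim X\leq K$.
\end{theorem}

\begin{theorem}[\cite{dy}]
\label{union}
If $\edim A\leq K$ and $\edim B\leq L$ for subsets $A,B$ of a space, then $\edim(A\cup B)\leq K*L$.
\end{theorem}

\begin{theorem}[\cite{dr}]
\label{split}
For countable $K$ and $L$, every compactum of $\edim\leq K*L$ contains a $\sigma$-compact set of $\edim\leq K$ whose complement has $\edim\leq L$.
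\end{theorem}

\begin{theorem}[\cite{ol}]
\label{ol}
For countable $K$, every subset of $\edim\leq K$ of a compactum lies in a $G_\delta$-subset of $\edim\leq K$.
\end{theorem}

\begin{theorem}[\cite{hu}]
\label{hu}
Almost every map from a compactum of dimension $\leq n-1$ to $I^n$ is at most $n$-to-one.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{tv}}]
\label{tv}
If $f:X\lo Y$ is a map of compacta and $Y$ is a $C$-space, then (a) implies (b).
\end{theorem}

\noindent{\bf Proof of Theorem \ref{t3}.}
(i) The implications (b)$\Rightarrow$(c)$\Rightarrow$(c$'$)$\Rightarrow$(a) are known for all $Y$ (cf.\ \cite{st,l1}); we recall why. Write the set $A$ of (b) as an increasing union of compacta $A_i$. The restriction maps $C(X,I^n)\lo C(A_i,I^n)$ are continuous and open. So by Theorem \ref{hu} almost every $g$ is at most $n$-to-one on each $A_i$, and hence on $A$. A fiber of $(f,g)$ is then the union of a finite set and a set of dimension $\leq 0$, so it has dimension $\leq 0$. This gives (c), and therefore (c$'$). The Hurewicz formula, applied to $g$ on each fiber of $f$, gives (c$'$)$\Rightarrow$(a).

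For $n\geq 2$, the implication (a)$\Rightarrow$(b) is the implication (1)$\Rightarrow$(2) of Theorem \ref{t1} with $K=S^{n-1}$. For a $C$-space $Y$ it is Theorem \ref{tv}. In the remaining case Theorem \ref{t2} gives a map which satisfies (a) but not (c$'$).

(ii) For connected $K$ apply Theorem \ref{t1}. If $K$ is disconnected, then $K$ retracts onto $S^0$, while $\Sigma K$ is connected and retracts onto $S^1$. So $\edim\leq K$ means $\dim\leq 0$, and $\edim\leq\Sigma K$ means $\dim\leq 1$. We are in the case $n=1$ of (i).
\qed

Uspenskij \cite{us} says that $f:X\lo Y$ {\em admits approximation by $n$-dimensional simplicial maps} if, given open covers $\omega_X$ of $X$ and $\omega_Y$ of $Y$, there are an $\omega_X$-map $\kappa_X$ and an $\omega_Y$-map $\kappa_Y$ to polyhedra and a simplicial map $s$ with $\dim s\leq n$ and $s\kappa_X=\kappa_Yf$. He asked whether every $n$-dimensional map of compacta has this property. Turygin \cite[Theorem 1.4]{tu} showed that the property is equivalent to (c$'$). Thus Theorem \ref{t3} gives:

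\begin{corollary}
Uspenskij's question has a positive answer for every $n\geq 2$ and a negative answer for $n=1$.
\end{corollary}

Levin and Lewis \cite[Theorem 1.6]{ll} proved a Hurewicz formula with the smash product for finite dimensional $X$. That hypothesis can be dropped when the fibers are bounded by the suspension of a connected complex.

\begin{corollary}
\label{smash}
Let $f:X\lo Y$ be a map of compacta with $\edim f\leq\Sigma K$ and $\edim Y\leq L$, where $K$ is connected and countable. Then $\edim X\leq K*L\simeq(\Sigma K)\wedge L$.
\end{corollary}

\noindent{\bf Proof.}
Take $A$ as in (2), and enlarge it by Theorem \ref{ol} to a $G_\delta$-set $A'$ with $\edim A'\leq K$. The set $X\sm A'$ is a countable union of compacta on which $f$ is light, so $\edim(X\sm A')\leq L$ by Theorem \ref{du}. Now apply Theorem \ref{union}.
\qed

Likewise, (c$'$) and Theorem \ref{du} show that if $\dim f\leq n$ and $n\geq 2$, then $\edim(Y\times I^n)\leq L$ implies $\edim X\leq L$. This was obtained for $C$-compacta in \cite{tu}.

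\section{Monotone maps and graphs}

By a {\em graph} we mean a connected compact polyhedron of dimension $\leq 1$. Graphs and the torus are aspherical. The first proposition is a standard Vietoris type statement.

\begin{proposition}
\label{descent}
Let $q:A\lo B$ be a monotone map of compacta and let $P$ be a connected aspherical compact polyhedron.

(i) If $\xi,\xi':B\lo P$ and $\xi q\simeq\xi' q$, then $\xi\simeq\xi'$.

(ii) If $\zeta:A\lo P$ is null-homotopic on every fiber of $q$, then $\zeta\simeq\xi q$ for some $\xi:B\lo P$.
\end{proposition}

\noindent{\bf Proof.}
Homotopy classes of maps from a compactum to $P$ correspond naturally to isomorphism classes of principal bundles with the discrete group $\pi=\pi_1(P)$. Since $q$ is closed and monotone, for open $V\subset B$ every locally constant function $q^{-1}(V)\lo\pi$ comes from a unique locally constant function on $V$.

An isomorphism between the pullbacks of two bundles on $B$ is given locally by such functions. So it descends to $B$, which proves (i). In (ii), the bundle of $\zeta$ is trivial over each fiber of $q$, hence over $q^{-1}(V)$ for the members $V$ of some open cover of $B$. Its transition functions descend to a cocycle on $B$, and this cocycle defines $\xi$.
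\qed

Let $\Gamma$ and $G$ be graphs. For $\xi:\Gamma^m\lo G$ let $D(\xi)$ be the set of those $i\in\{1,\dots,m\}$ for which $\xi_*$ is non-trivial on the $i$-th factor of $\pi_1(\Gamma)^m$. This set depends only on the homotopy class of $\xi$. It is empty exactly when $\xi$ is null-homotopic.

\begin{proposition}
\label{rigid}
Let $\xi:\Gamma^m\lo G$, and let $\rho:G\lo G'$ be a map of graphs. If $D(\rho\xi)\neq\emptyset$, then $D(\rho\xi)=D(\xi)$.
\end{proposition}

\noindent{\bf Proof.}
Clearly $D(\rho\xi)\subset D(\xi)$. Suppose that $i\in D(\rho\xi)$ and $j\in D(\xi)\sm D(\rho\xi)$. Take $a$ in the $i$-th factor with $\rho_*\xi_*a\neq 1$, and $b$ in the $j$-th factor with $\xi_*b\neq 1$. The elements $\xi_*a$ and $\xi_*b$ of the free group $\pi_1(G)$ are non-trivial and commute. Hence $(\xi_*a)^s=(\xi_*b)^t$ for some non-zero integers $s,t$. Applying $\rho_*$ gives $(\rho_*\xi_*a)^s=1$. This is impossible, because $\pi_1(G')$ is torsion free.
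\qed

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

A {\em partial map} on $X$ is a map $\varphi:F\lo K$ of a closed subset $F$ of $X$. We say that $\varphi$ {\em extends over} a set $S\subset X$ if $\varphi|_{F\cap S}$ extends to a map $S\lo K$. The next fact is well known.

\begin{proposition}
\label{nbhd}
Let $S$ be a subset of a compactum with $\edim S\leq K$. Then every partial map $\varphi:F\lo K$ extends over an open set containing $F\cup S$.
\end{proposition}

\noindent{\bf Proof.}
Extend $\varphi$ to a closed neighborhood $F'$ of $F$, and then from $F'\cap S$ over $S$. This gives a continuous extension to $F\cup S$. By Walsh's lemma \cite{wa}, a map from a subspace of a metric space to a CW-complex is homotopic to one which extends over an open neighborhood $U$ of the subspace. Since $F$ is closed in $U$, the homotopy extension theorem completes the proof.
\qed

In Propositions \ref{W} and \ref{key}, $K$ is a connected countable CW-complex and $f:X\lo Y$ is a map of compacta with $\edim f\leq\Sigma K$.

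\begin{proposition}
\label{W}
There is a $\sigma$-compact set $W\subset X$ such that $\edim W\leq K$ and $\dim f|_{X\sm W}\leq 1$.
\end{proposition}

\noindent{\bf Proof.}
Every $g:X\lo I$ satisfies $\edim(f,g)\leq\Sigma K$. So the implication (3)$\Rightarrow$(2) of Theorem \ref{ll} applies with $\Sigma K$ in place of $K$. It yields compacta $A_i\subset X$ of $\edim\leq\Sigma K$ such that $f$ is light outside $A=\bigcup A_i$.

By Theorem \ref{split} there are $\sigma$-compact sets $W_i\subset A_i$ with $\edim W_i\leq K$ and $\dim(A_i\sm W_i)\leq 0$. Put $W=\bigcup W_i$. The countable sum theorem gives $\edim W\leq K$ and $\dim(A\sm W)\leq 0$. Each set $f^{-1}(y)\sm W$ lies in the union of $A\sm W$ and $f^{-1}(y)\sm A$, so its dimension is at most $1$.
\qed

\begin{proposition}
\label{key}
Let $W$ be as in Proposition \ref{W}. Let $B\subset X\sm W$ be compact, let $\varphi:F\lo K$ be a partial map on $X$, and let $\epsilon>0$. Then there are pairwise disjoint compacta $C_1,\dots,C_N\subset X\sm(W\cup B)$ of diameter $<\epsilon$ such that $\varphi$ extends over $f^{-1}(y)\sm\bigcup_j C_j$ for every $y\in Y$.
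\end{proposition}

\noindent{\bf Proof.}
Let $\psi$ map a Cantor set $\mathcal C$ onto $Y$. Put
$$Z=\{(c,x)\in\mathcal C\times X:\psi(c)=f(x)\},$$
and let $p:Z\lo X$ be the projection. Every continuum in $Z$ is embedded by $p$ into a fiber of $f$. So Proposition \ref{comp} gives $\edim Z\leq\Sigma K$. We also have
\begin{equation}
\label{star}
\edim p^{-1}(W\cup B')\leq K\quad\text{for every compact } B'\subset X\sm W.
\end{equation}
Indeed, $p^{-1}(W\cup B')$ is a countable union of compacta each of whose components embeds either in $W$ or in some $B'\cap f^{-1}(y)$. The latter set has dimension $\leq 1$, and hence $\edim\leq K$ because $K$ is connected. Thus (\ref{star}) follows from Proposition \ref{comp} and the sum theorem.

By Theorem \ref{split}, $Z$ is the union of a set of $\edim\leq K$ and a set of dimension $\leq 0$. By Proposition \ref{nbhd}, $\varphi p$ therefore extends over the complement of a compactum of dimension $\leq 0$ which misses $p^{-1}(F)$. Cover this compactum by open sets $O_1,\dots,O_N$ that miss $p^{-1}(F)$, have pairwise disjoint closures, and satisfy $\diam p(O_j)<\epsilon$. We obtain an extension $\Phi:H\lo K$ of $\varphi p$ to the closed set $H=Z\sm\bigcup O_j$.

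Suppose that compacta $C_1,\dots,C_{j-1}\subset X\sm W$ have been chosen, and put $B_j=B\cup C_1\cup\dots\cup C_{j-1}$. By (\ref{star}) and Proposition \ref{nbhd}, $\Phi$ extends to a map $\Phi_j:U_j\lo K$ on an open set
$$U_j\supset H\cup p^{-1}(W\cup B_j).$$
The boundary of $O_j$ lies in $H$, so $Z_j=O_j\sm U_j$ is compact. Put $C_j=p(Z_j)$. Then $C_j$ misses $W\cup B_j$ and has diameter $<\epsilon$, so the induction continues.

The map $\Phi$ on $H$ and the maps $\Phi_j$ on $\overline{O_j}\sm Z_j$ combine into an extension of $\varphi p$ over $Z\sm\bigcup Z_j$. Given $y\in Y$, pick $c$ with $\psi(c)=y$. Then $x\mapsto(c,x)$ maps $f^{-1}(y)\sm\bigcup C_j$ into $Z\sm\bigcup Z_j$, and composing gives the required extension.
\qed

\noindent{\bf Proof of Theorem \ref{t1}.}
In view of Theorem \ref{ll}, only (1)$\Rightarrow$(3) needs a proof. For a partial map $\varphi:F\lo K$ let $\mathcal G(\varphi)$ be the set of those $g\in C(X,I)$ for which $\varphi$ extends over every fiber of $(f,g)$.

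{\em The set $\mathcal G(\varphi)$ is open.} Let $g_j\to g\in\mathcal G(\varphi)$ and $(y_j,t_j)\to(y,t)$. The map $\varphi$ extends over some neighborhood of $(f,g)^{-1}(y,t)$, and this neighborhood contains $(f,g_j)^{-1}(y_j,t_j)$ for large $j$. Openness follows by compactness of $Y\times I$.

{\em The set $\mathcal G(\varphi)$ is dense.} Given $g$ and $\eta>0$, choose $\epsilon>0$ so that $g$ varies by less than $\eta$ on sets of diameter $<\epsilon$. Apply Proposition \ref{key} with $B=\emptyset$ to get $C=\bigcup C_j$. Apply it again with $B=C$ to get $C'=\bigcup C'_l$. All the pieces $C_j$, $C'_l$ are pairwise disjoint and have diameter $<\epsilon$. By Tietze's theorem there is $g':X\lo I$ with $|g-g'|\leq 2\eta$ which is constant on each piece and takes different values on different pieces. Every fiber of $g'$ misses $C$ or misses $C'$. Hence $g'\in\mathcal G(\varphi)$.

Finally, let $F$ run through the finite unions of closures of members of a countable base of $X$, and pick one map in each homotopy class of maps $F\lo K$. Since $K$ is countable, this gives countably many partial maps $\varphi_i$. Every partial map from $X$ to $K$ is homotopic to a restriction of some $\varphi_i$. So, by the homotopy extension theorem, a compact subset of $X$ over which all $\varphi_i$ extend has $\edim\leq K$. Thus $\edim(f,g)\leq K$ for all $g$ in the dense $G_\delta$-set $\bigcap_i\mathcal G(\varphi_i)$.
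\qed

\noindent{\bf Proof of Theorem \ref{t2}.}
Fix a sequence $\mathcal U_1,\mathcal U_2,\dots$ of open covers showing that $Y$ is not a $C$-space. All the spaces $X_k$, $X$, $R$ below come with a map to $Y$. For such a space $Z$ we write $Z(y)$ and $Z(V)$ for the preimages of a point $y$ and of a set $V\subset Y$. If $E$ is a Euclidean space, call a compact set $C\subset Y\times E$ a {\em block} if each $C(y)$ is a convex, possibly empty, subset of $E$. An intersection of blocks is a block.

\medskip
\noindent{\bf The construction.}
We define Euclidean spaces $E_k$ and compacta $X_k\subset Y\times E_k$, each a finite union of blocks. Let $T\subset E_0=\R^3$ be a polyhedral $2$-torus, and put $X_0=Y\times T$.

Suppose that $X_{k-1}$ is given. Intersecting its blocks with the products of $Y$ and small cubes, write $X_{k-1}=\bigcup_{a\in\Lambda}C_a$, where $\Lambda$ is finite and the $C_a$ are blocks with $\diam C_a(y)\leq 1/k$ for all $y$. Let $\Gamma\subset\R^\Lambda$ be the $1$-skeleton of the standard simplex, and put $J_a=\{\theta\in\Gamma:\theta(a)\geq 1/2\}$. The sets $J_a$ are connected, any two of them meet, and no three of them meet. For non-empty $\alpha\subset\Lambda$ put
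$$C_\alpha=\bigcap_{a\in\alpha}C_a,\qquad \Gamma_\alpha=\bigcup_{a\in\alpha}J_a .$$
Then $C_\alpha$ is a block and $\Gamma_\alpha$ is a graph.

Assign to the sets $\alpha$ distinct positive integers $j(k,\alpha)$ not used at earlier steps. Choose a partition of unity $\lambda_1,\dots,\lambda_m$ on $Y$ such that the cover by the sets $\{\lambda_i>0\}$ refines each of the finitely many covers $\mathcal U_{j(k,\alpha)}$. Put $E_k=E_{k-1}\times(\R^\Lambda)^m$. Define $h_\alpha:C_\alpha\times\Gamma_\alpha^m\lo Y\times E_k$ by
$$h_\alpha(x,\theta_1,\dots,\theta_m)=\bigl(x,\lambda_1(y)\theta_1,\dots,\lambda_m(y)\theta_m\bigr)\quad\text{for } x\in C_\alpha(y).$$
Let $X_k$ be the union of the images of all $h_\alpha$. Cutting each $\Gamma_\alpha$ into segments shows that $X_k$ is a finite union of blocks. The data $\Lambda,m,\lambda_i,C_\alpha,\Gamma_\alpha,h_\alpha$ depend on $k$, which will be clear from the context.

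Let $q_k:X_k\lo X_{k-1}$ be the projection. For $x\in X_{k-1}(y)$ and $\alpha=\{a:x\in C_a\}$ we have
\begin{equation}
\label{fiber}
q_k^{-1}(x)=h_\alpha(\{x\}\times\Gamma_\alpha^m)\cong\prod_{i:\,\lambda_i(y)>0}\Gamma_\alpha ,
\end{equation}
and $h_\alpha(x,\cdot)$ is the projection onto this subproduct. So $q_k$ is monotone. Let $X=\varprojlim X_k$ and let $f:X\lo Y$ be the natural map. The projections $\pi_k:X\lo X_k$ and $\pi^l_k:X_l\lo X_k$ are monotone, and so are their restrictions over each point of $Y$. In particular each fiber $X(y)$ of $f$ is a continuum which maps onto $T$.

\medskip
\noindent{\bf The map $f$ is $1$-dimensional.}
Fix $y$ and $k$, and take $i$ with $\lambda_i(y)>0$. Then $\theta_i$ is a well defined continuous function on $X_k(y)$. By (\ref{fiber}), the closed sets
$$\{z\in X_k(y):q_k(z)\in C_a,\ \theta_i(z)\in J_a\},\qquad a\in\Lambda,$$
cover $X_k(y)$. No three of them meet, and their projections to $E_{k-1}$ have diameter $\leq 1/k$. Pulling them back to $X(y)$ for $k=1,2,\dots$, we get arbitrarily fine finite closed covers of order $\leq 2$. Hence $\dim X(y)=1$.

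\medskip
\noindent{\bf Reduction to a finite stage.}
Suppose that $(f,g)$ is light for some $g:X\lo I$. Let $u:X\lo T$ and $u_k:X_k\lo T$ be the projections. Choose $\epsilon>0$ so that subsets of $T$ of diameter $<\epsilon$ are contractible in $T$. There is $\delta>0$ such that $\diam u(M)<\epsilon$ for every continuum $M$ which lies in a fiber of $f$ and has $\diam g(M)\leq\delta$. Otherwise a limit of such continua would be a non-degenerate continuum in a fiber of $(f,g)$.

By the Stone--Weierstrass theorem there are $N$ and $g_N:X_N\lo I$ with $|g-g_N\pi_N|\leq\delta/2$. Let $f_N:X_N\lo Y$ be the projection. Factor $(f_N,g_N)$ as a monotone map $r:X_N\lo R$ followed by a light map $R\lo Y\times I$. Each $R(y)$ has a light map to $I$, so $\dim R(y)\leq 1$.

The preimage under $\pi_N$ of a fiber of $r$ is a continuum in a fiber of $f$ on which $g$ varies by at most $\delta$. So $u_N$ is null-homotopic on every fiber of $r$. By Proposition \ref{descent},
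\begin{equation}
\label{v}
u_N\simeq vr\quad\text{for some } v:R\lo T.
\end{equation}

Call a map $\gamma$ from $R(y)$ to a graph $G$ a {\em test at $y$}. For $0\leq k\leq N$, say that $\gamma$ {\em descends to level $k$} if there is $\gamma_k:X_k(y)\lo G$ with $\gamma r\simeq\gamma_k\pi^N_k$ on $X_N(y)$. By Proposition \ref{descent}(i), $\gamma_k$ is unique up to homotopy. Let $S_k$ be the set of those $y\in Y$ at which all tests descend to level $k$. Then
$$S_0\subset S_1\subset\dots\subset S_N=Y .$$

Moreover $S_0=\emptyset$. Indeed, let $y\in S_0$. As $\dim R(y)\leq 1$, the map $v|_{R(y)}$ is homotopic to a test $\gamma$ with values in the $1$-skeleton of $T$. This test descends to a map $\gamma_0$ from $X_0(y)=T$ to the $1$-skeleton of $T$. By (\ref{v}), the maps $u_N$ and $\gamma_0u_N$ from $X_N(y)$ to $T$ are homotopic. By Proposition \ref{descent}(i), the identity of $T$ is then homotopic to a map into the $1$-skeleton, which contradicts $H_2(T)\neq 0$.

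\medskip
\noindent{\bf Covering $S_k\sm S_{k-1}$.}
Fix $1\leq k\leq N$ and a set $\alpha$ of the $k$-th step. Let $y\in S_k$ with $C_\alpha(y)\neq\emptyset$. For a test $\gamma$ at $y$ put
$$D_\alpha(\gamma)=D\bigl(\gamma_k\circ h_\alpha(x,\cdot)\bigr)\subset\{1,\dots,m\},\qquad x\in C_\alpha(y).$$
This set does not depend on $x$, because $C_\alpha(y)$ is convex. If $\lambda_i(y)=0$, then $h_\alpha(x,\cdot)$ does not depend on $\theta_i$. Therefore
\begin{equation}
\label{supp}
i\in D_\alpha(\gamma)\ \Longrightarrow\ \lambda_i(y)>0 .
\end{equation}
Let $S_{k,\alpha}$ be the set of those $y\in S_k$ for which $C_\alpha(y)\neq\emptyset$ and some test $\gamma$ at $y$ has $D_\alpha(\gamma)\neq\emptyset$.

\medskip
{\em Claim 1. For $y\in S_{k,\alpha}$, all the non-empty sets $D_\alpha(\gamma)$ coincide.}

Let $\gamma:R(y)\lo G$ and $\gamma':R(y)\lo G'$ be tests with $D_\alpha(\gamma)$ and $D_\alpha(\gamma')$ non-empty. As $\dim R(y)\leq 1$, the map $(\gamma,\gamma')$ is homotopic to a test $\gamma''$ with values in the $1$-skeleton of $G\times G'$. Let $\rho,\rho'$ be the projections of this skeleton to $G$ and $G'$. Uniqueness of descent gives $\gamma_k\simeq\rho\gamma''_k$ and $\gamma'_k\simeq\rho'\gamma''_k$. By Proposition \ref{rigid}, $D_\alpha(\gamma)=D_\alpha(\gamma'')=D_\alpha(\gamma')$. This proves the claim.

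We denote the common value by $\Delta_\alpha(y)$.

\medskip
{\em Claim 2. The function $\Delta_\alpha$ is locally constant on $S_{k,\alpha}$.}

Let $y\in S_{k,\alpha}$, and let $\gamma:R(y)\lo G$ be a test with $D_\alpha(\gamma)\neq\emptyset$. Since $G$ is an ANR, there is a neighborhood $V$ of $y$ such that $\gamma$ and $\gamma_k$ extend over $R(V)$ and $X_k(V)$ respectively, and the extensions satisfy $\gamma r\simeq\gamma_k\pi^N_k$ on $X_N(V)$. Thus for $y'\in V$ the test $\gamma|_{R(y')}$ descends to $\gamma_k|_{X_k(y')}$.

The homotopy class of $\gamma_k\circ h_\alpha(x,\cdot)$ is a locally constant function of $x\in C_\alpha(V)$, and it is constant on $C_\alpha(y)$. As $C_\alpha$ is compact, we may shrink $V$ so that this class is constant on $C_\alpha(V)$. For $y'\in V\cap S_{k,\alpha}$ we then get $D_\alpha(\gamma|_{R(y')})=D_\alpha(\gamma)\neq\emptyset$. So $\Delta_\alpha(y')=\Delta_\alpha(y)$ by Claim 1.

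\medskip
{\em Claim 3. $S_k\sm S_{k-1}\subset\bigcup_\alpha S_{k,\alpha}$.}

Let $y\in S_k$ lie in no $S_{k,\alpha}$, and let $\gamma$ be a test at $y$. Take $x\in X_{k-1}(y)$ and $\alpha=\{a:x\in C_a\}$. Then $D_\alpha(\gamma)=\emptyset$, so $\gamma_k\circ h_\alpha(x,\cdot)$ is null-homotopic. By (\ref{fiber}), the map $h_\alpha(x,\cdot)$ onto $q_k^{-1}(x)$ has a section. Hence $\gamma_k$ is null-homotopic on $q_k^{-1}(x)$. By Proposition \ref{descent}(ii), $\gamma$ descends to level $k-1$. So $y\in S_{k-1}$, and the claim follows.

\medskip
\noindent{\bf The contradiction.}
By Claim 2, the sets
$$\{y\in S_{k,\alpha}:\min\Delta_\alpha(y)=i\},\qquad i=1,\dots,m,$$
form a partition of $S_{k,\alpha}$ into relatively open sets. Since $Y$ is metrizable, they are contained in pairwise disjoint open subsets $V_1,\dots,V_m$ of $Y$. By (\ref{supp}) we may assume that $V_i\subset\{\lambda_i>0\}$. So $\mathcal V_{j(k,\alpha)}=\{V_1,\dots,V_m\}$ is a disjoint open family which refines $\mathcal U_{j(k,\alpha)}$ and covers $S_{k,\alpha}$.

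Define these families for all $1\leq k\leq N$ and all $\alpha$, and let $\mathcal V_j$ be empty for the remaining $j$. By Claim 3, $\bigcup_j\mathcal V_j$ covers $S_N\sm S_0=Y$. This contradicts the choice of the covers $\mathcal U_j$.
\qed

\section{Remarks}

{\bf Remark 1.}
For $n=1$, Theorem \ref{t2} shows that the estimates of Sternfeld and Levin quoted in the Introduction cannot be improved. It also explains why we passed through (b) in the proof of Theorem \ref{t3}. Lowering the dimension of the fibers one step at a time, as in \cite{ll}, would end with the case $K=S^0$ of (1)$\Rightarrow$(3), which is false in general.

\medskip
\noindent{\bf Remark 2.}
The problem at the end of \cite{ll} concerns a map $f:X\lo Y$ of compacta with $\dim Y<\infty$ and $\edim f\leq K*L$, where $K$ and $L$ are countable. It asks for a $\sigma$-compact $A\subset X$ with $\edim A\leq K$ and $\edim f|_{X\sm A}\leq L$. We do not settle this problem in general. By Theorem \ref{t3}, for $K=L=S^0$ the restriction on $Y$ cannot be removed. When $L$ is the suspension of a non-empty complex, the answer is positive for every $Y$.

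\begin{corollary}
Let $K$ and $L$ be countable CW-complexes, and let $f:X\lo Y$ be a map of compacta with $\edim f\leq K*\Sigma L$. Then there is a $\sigma$-compact $A\subset X$ with $\edim A\leq K$ and $\edim f|_{X\sm A}\leq\Sigma L$.
\end{corollary}

\noindent{\bf Proof.}
We have $K*\Sigma L\simeq\Sigma(K*L)$, and $K*L$ is connected. By Theorem \ref{t1}, $f$ is light outside a $\sigma$-compact set $A'$ with $\edim A'\leq K*L$. Applying Theorem \ref{split} to the compact pieces of $A'$, we get a $\sigma$-compact $A\subset A'$ with $\edim A\leq K$ and $\edim(A'\sm A)\leq L$. By Theorem \ref{union}, each set $f^{-1}(y)\sm A$ has $\edim\leq L*S^0$.
\qed

\noindent{\bf Remark 3.}
Theorem \ref{t1} keeps the hypothesis of \cite{ll} that $K$ is countable. It is used in Theorem \ref{split} and in the Baire category argument, and we do not know whether it is needed even when $Y$ is a point. Theorem \ref{t2} also leaves open whether Corollary \ref{smash} holds for $K=S^0$.

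\begin{problem}
Let $f:X\lo Y$ be a map of compacta with $\dim f\leq 1$ and $\edim Y\leq L$. Must $\edim X\leq\Sigma L$?
\end{problem}

\end{document}
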